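\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{St}[Th]{Statement}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\en}{\mathcal E}
\newcommand{\mm}{\mathrm m}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[F\o lner functions and Mahler measure]{F\o lner functions, return probabilities and Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated group and $M$ an abelian normal subgroup such that $G/M$ is abelian of rank $d$. When $M$ is a torsion module over $\Z[\Z^d]$, we show that the F\o lner function of $G$ satisfies
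$$\log F(n)=(\kappa\,\mm(\Delta)+o(1))\,n^d .$$
Here $\mm(\Delta)$ is the logarithmic Mahler measure of the order of $M$, and $\kappa$ is an explicit Euclidean constant. When $M$ has rank $r>0$, the main term is $\kappa r\,n^d\log n$. We prove matching formulas for the return probability of every symmetric, finitely supported random walk. This gives the exact constants for Baumslag's group, for free metabelian groups, and for all abelian-by-cyclic groups of exponential growth.
\end{abstract}

\maketitle

\section{Introduction}

How large must a subset of a group be if it is almost invariant under the generators, and how likely is a random walk to return to its starting point? For groups of exponential growth the model answer is the theorem of Donsker and Varadhan \cite{DV}. It implies that the switch-walk-switch walk on the lamplighter group $(\Z/2\Z)\wr\Z$ is back at the identity at an even time $T$ with probability
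\begin{equation}\label{DV}
\exp\Bigl(-\bigl(\tfrac32+o(1)\bigr)(\pi\log2)^{2/3}\,T^{1/3}\Bigr).
\end{equation}
For many other solvable groups both questions have been answered up to unspecified constants in the exponent. Our problem is to find these constants for metabelian groups.

The factor $\log 2$ in \eqref{DV} is the entropy of one lamp. In a general metabelian group the lamps at different sites are tied together by linear relations, and the extension need not split. We show that $\log 2$ is then replaced by a Mahler measure.

Part I is about sumsets in modules over a ring of Laurent polynomials. We bound the number of sums with polynomially large coefficients, and show that random sums with bounded coefficients are already spread over almost as many values. Part II turns these two facts into estimates for functions on the group.

\vskip 1cm
\centerline{\large\bf Part I: modules}

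\section{Main results}

Let $G$ be a finitely generated group and $M$ an abelian normal subgroup such that $Q=G/M$ is infinite and abelian. Fix a decomposition $Q=\Z^d\times Q_0$ with $Q_0$ finite. We write $\pi(g)$ for the image of $g$ in $Q$, and $\bar g$ for its image in $\Z^d$. Let $\mu$ be a symmetric probability measure whose support $S$ is finite and generates $G$. Word length is taken with respect to $S$, and $1\le p<\infty$.

\begin{Def}[F\o lner functions]
The \emph{energy} of a finitely supported function $\varphi$ on $G$ is
\[ \en_p(\varphi)=\sum_{s\in S}\mu(s)\sum_{g\in G}|\varphi(gs)-\varphi(g)|^p . \]
For real $n\ge1$ we put
\[ F_p(n)=\min\bigl\{|\supp\varphi| : \varphi\neq0,\ \en_p(\varphi)\le n^{-p}\norm{\varphi}_p^p\bigr\}. \]
\end{Def}

We may always take $\varphi\ge0$. Passing to level sets shows that $F_1(n)$ is the least size of a nonempty set $A$ with $\sum_s\mu(s)|As\triangle A|\le|A|/n$. This is the F\o lner function for the edge boundary. The function $F_2$ is the inverse form of the spectral profile.

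\begin{Def}[Euclidean constants]
Let $\kappa_p$ be the infimum of the volume of $\{u\ne0\}$ over all nonzero, compactly supported Lipschitz functions $u$ on $\R^d$ with
\begin{equation}\label{kappa}
\sum_s\mu(s)\int|\bar s\cdot\nabla u|^p\le\int|u|^p .
\end{equation}
\end{Def}

We have $0<\kappa_p<\infty$ by the Sobolev inequality. The inequalities of Wulff and of Faber and Krahn give
\[ \kappa_1=d^d\operatorname{vol}\Bigl(\sum_s\mu(s)[-\bar s,\bar s]\Bigr),\qquad
\kappa_2=\omega_d\,j_{d/2-1}^{\,d}\,\det\Bigl(\sum_s\mu(s)\,\bar s\bar s^{\mathsf T}\Bigr)^{1/2}, \]
where $\omega_d$ is the volume of the unit ball and $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$.

Conjugation makes $M$ a finitely generated module over $\Z[Q]$, and hence over
\[ R=\Z[\Z^d]=\Z[t_1^{\pm1},\dots,t_d^{\pm1}]. \]
We write $M$ additively when we regard it as a module.

\begin{Def}[Rank and order]
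The \emph{rank} $r$ is the dimension of $M\otimes_R\operatorname{Frac}R$. For an irreducible $f\in R$, the torsion part of the localization $M_{(f)}$ is a direct sum of modules $R_{(f)}/(f^e)$, and it vanishes for all but finitely many primes $(f)$. The powers $f^e$ that occur, listed with multiplicity, are the \emph{elementary divisors} $f_i$ of $M$. When $r=0$, their product $\Delta$ is the \emph{order} of $M$.
\end{Def}

The logarithmic Mahler measure $\mm(f)$ of a nonzero $f\in R$ is the mean of $\log|f|$ on the unit torus. We put
\[ (h,\Lambda(n))=\begin{cases}(\mm(\Delta),\,1)&\text{if }r=0,\\ (r,\,\log n)&\text{if }r>0.\end{cases} \]

\begin{Th}[The constant in the F\o lner function]\label{folner}
As $n\to\infty$,
\[ \log F_p(n)=(h\kappa_p+o(1))\,\Lambda(n)\,n^d . \]
\end{Th}

\begin{Th}[The constant in the return probability]\label{return}
As $T\to\infty$ through even integers,
\[ -\log\mu^{*T}(e)=(c+o(1))\,\Lambda\bigl(T^{\frac1{d+2}}\bigr)^{\frac2{d+2}}\,T^{\frac d{d+2}},
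\qquad c=\frac{d+2}2\,d^{-\frac d{d+2}}(h\kappa_2)^{\frac2{d+2}} . \]
\end{Th}

In particular, the constants depend on $\mu$ only through its image in $\Z^d$, and they do not depend on the class of the extension. For $d=1$ the theorems cover every group of exponential growth.

\begin{Cor}[Abelian-by-cyclic groups]
If $d=1$ and $G$ is not virtually nilpotent, then the constants in Theorems~\ref{folner} and~\ref{return} are positive.
\end{Cor}

\begin{proof}
Suppose $h=0$. Then $r=0$, and by Kronecker's theorem each $f_i$ is, up to a unit, a power of a cyclotomic polynomial. Primes of height two in $\Z[t^{\pm1}]$ have finite index. By Statement~\ref{cyclic} below, $M$ therefore embeds in the sum of $\bigoplus_iR/(f_i)$ and a finite module. So $M$ is a finitely generated abelian group on which a power of $t$ acts unipotently, and $G$ is virtually nilpotent.
\end{proof}

\begin{Ex}
Let $\mu$ be uniform on the standard generators and their inverses.

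(a) For $\Z\wr\Z$ we have $r=1$, and
\[ \log F_1(n)\sim n\log n,\qquad -\log\mu^{*T}(e)\sim\frac32\Bigl(\frac{\pi\log T}{3\sqrt2}\Bigr)^{2/3}T^{1/3}. \]

(b) For the Baumslag--Solitar group $BS(1,q)$, $q\ge2$, we have $\Delta=t-q$, and
\[ \log F_1(n)\sim n\log q,\qquad -\log\mu^{*T}(e)\sim\frac32\Bigl(\frac{\pi\log q}{\sqrt2}\Bigr)^{2/3}T^{1/3}. \]
Similarly, for $\Z^k\rtimes_A\Z$ the order $\Delta$ is the characteristic polynomial of $A$.

(c) Baumslag's finitely presented group has $d=2$ and $M=R/(1+t_1-t_2)$. By Smyth's formula \cite{Smyth}, $h=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)=0.3230\ldots$, and
\[ \log F_1(n)\sim\tfrac{16}9\,hn^2,\qquad -\log\mu^{*T}(e)\sim j_0\sqrt{2\pi hT/3}. \]

(d) The free metabelian group on $d\ge2$ generators has $r=d-1$, so $\log F_1(n)\sim(d-1)2^dn^d\log n$. For $d=2$ we get $-\log\mu^{*T}(e)\sim\frac12j_0\sqrt{\pi T\log T}$.
\end{Ex}

Up to constants in the exponent, estimates of this kind are known for polycyclic and finite rank solvable groups \cite{Alex,CGP,PSCrank}, for wreath products \cite{Ersch,PSCwreath}, and for free solvable groups \cite{SZfree}. Jacoboni \cite{Jac} related the return probability of a metabelian group to its Krull dimension.

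Exact constants are known for return probabilities of suitable walks on wreath products \cite{PSCwreath,Rev,SZldp}, where the lamps are independent given the path in the base. Stankov \cite{Stankov} computed the F\o lner function of the lamplighter group for two generating sets and proved an exact isoperimetric result for $BS(1,2)$. To our knowledge the constants had not been found for general abelian-by-cyclic groups, for Baumslag's group, or for simple random walk on free metabelian groups.

The role of $\mm(\Delta)$ as an entropy goes back to Lind, Schmidt and Ward \cite{LSW}. Breuillard and Varj\'u \cite{BV} compared Mahler measure with the entropy of random sums in one variable. We prove the versions that we need.

The theorems do not give the leading term for every metabelian group. If $d\ge2$ and $h=0$, they give only $o(n^d)$ and $o(T^{d/(d+2)})$.

\begin{Prob}
Find the leading terms when $h=0$, for instance for $\Z[1/6]\rtimes\Z^2$.
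\end{Prob}

Below, $C$ and the implied constants may depend on $G$, $M$, $\mu$, $p$ and on fixed choices of generators of modules. Further dependence is indicated where it matters.

\section{Reduction to cyclic modules}

We first place $G$ inside a split extension. The construction is due to Magnus \cite{Magnus}.

\begin{St}[Magnus embedding]\label{magnus}
There are a finitely generated $\Z[Q]$-module $\widehat M\supset M$, with $\widehat M/M$ torsion-free over $R$, and an embedding $G\subset\widehat M\rtimes Q$ which is the identity on $M$ and is compatible with $\pi$.
\end{St}

\begin{proof}
Let $\mathcal F$ be the free group on $S$, and $\mathcal N$ the kernel of $\mathcal F\to Q$. Let $\mathcal C$ be the free $\Z[Q]$-module with basis $(e_s)_{s\in S}$. It is the group of $1$-chains of the Cayley graph of $Q$, with boundary map $\partial e_s=\pi(s)-1$.

Map $\mathcal F$ to $\mathcal C\rtimes Q$ by $s\mapsto(e_s,\pi(s))$. As $\mathcal N$ is the fundamental group of the graph, it is mapped onto $\ker\partial$ with kernel $[\mathcal N,\mathcal N]$. The kernel of $\mathcal F\to G$ lies between $[\mathcal N,\mathcal N]$ and $\mathcal N$, and its image is a submodule $\mathcal K$. Put $\widehat M=\mathcal C/\mathcal K$. Then $G$ embeds in $\widehat M\rtimes Q$, we have $M=\ker\partial/\mathcal K$, and $\widehat M/M$ embeds in $\Z[Q]$.
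\end{proof}

Call a finitely generated $R$-module \emph{small} if it has a single associated prime and this prime has height at least two.

\begin{St}[Cyclic and small summands]\label{cyclic}
There is a homomorphism of $R$-modules
\[ \Psi:\widehat M\to R^r\oplus\bigoplus_iR/(f_i)\oplus\bigoplus_lN_l, \]
with finitely many small modules $N_l$, which is injective on $M$.
\end{St}

\begin{proof}
For the first component, project $\widehat M\otimes\operatorname{Frac}R$ onto $M\otimes\operatorname{Frac}R$ and clear denominators.

For the second, let $f$ be irreducible. The ring $R_{(f)}$ is a discrete valuation ring, so the torsion part of $\widehat M_{(f)}$ is a direct summand. It equals the torsion part of $M_{(f)}$, since $\widehat M/M$ is torsion-free. Project onto it and clear denominators, which are prime to $f$.

For the third, take a primary decomposition of $0$ in $\widehat M$, and let the $N_l$ be those of the corresponding quotients that are small.

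If $M\cap\ker\Psi\ne0$, it contains an element $x$ whose annihilator $\mathfrak p$ is prime. If $\mathfrak p$ has height zero or one, then $x$ has a nonzero image in the first or the second component respectively. Otherwise, take a quotient from the primary decomposition in which $x$ is nonzero. Its associated prime contains $\mathfrak p$, so it is one of the $N_l$. In all cases $\Psi(x)\ne0$, a contradiction.
\end{proof}

\section{Counting sums}

Put $B_\ell=\{0,\dots,\ell-1\}^d$. We identify a polynomial with its vector of coefficients. Let $f\in R$ be nonzero. After multiplication by a monomial, its exponents in $t_i$ range from $0$ to some $D_i$. For large $\ell$ put $B=B_\ell$ and $B'=\prod_i\{0,\dots,\ell-1-D_i\}$. Comparing degrees in each variable gives
\[ \Z^B\cap fR=A\Z^{B'}, \]
where $A$ is the $B\times B'$ matrix of multiplication by $f$. We need a form of Szeg\H o's limit theorem.

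\begin{Lemma}[Szeg\H o]\label{szego}
As $\ell\to\infty$,
\[ \mm(f)|B'|\le\tfrac12\log\det A^{\mathsf T}A\le(\mm(f)+o(1))|B'| . \]
\end{Lemma}

\begin{proof}
Let $q_i$ be an orthonormal basis of eigenvectors of $A^{\mathsf T}A$, viewed as polynomials on the torus. The eigenvalues are $\int|f|^2|q_i|^2$, and $\sum_i|q_i|^2=|B'|$ pointwise. Jensen's inequality gives the lower bound.

For fixed $k$, all but $o(|B'|)$ diagonal entries of $(A^{\mathsf T}A)^k$ equal $\int|f|^{2k}$, and the eigenvalues lie in $[0,\max|f|^2]$. Approximating $\log(x+\eps)$ by polynomials, we get
\[ |B'|^{-1}\log\det(A^{\mathsf T}A+\eps I)\to\int\log(|f|^2+\eps). \]
The upper bound follows as $\eps\to0$.
\end{proof}

For a module $N$ with a fixed finite list of elements $b$, put
\[ N(\ell,L)=\Bigl\{\sum_{y\in B_\ell}\sum_b\xi_{y,b}\,t^yb:\ \xi_{y,b}\in\Z,\ |\xi_{y,b}|\le L\Bigr\}. \]

\begin{St}[Upper bounds for sumsets]\label{count}
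Let $\ell\to\infty$ and $1\le L\le\ell^2$. Then
\[ \log|N(\ell,L)|\le\begin{cases}
\ell^d\log L+O(\ell^d)&\text{if }N=R,\\
(\mm(f)+o(1))\,\ell^d&\text{if }N=R/(f),\ f\neq0,\\
O(\ell^{d-1})&\text{if $N$ is small.}\end{cases} \]
\end{St}

\begin{proof}
In the first two cases we may take $b=1$, at the price of increasing $\ell$ by $O(1)$ and multiplying $L$ by $O(1)$. The first case is then clear.

In the second case, choose a set $I\subset B$ of $|B'|$ rows of $A$ for which $D=|\det A_I|$ is maximal, and let $J=B\setminus I$. By Cauchy--Binet, $D^2\le\det A^{\mathsf T}A$. By Cramer's rule, the entries of $A_JA_I^{-1}$ lie in $[-1,1]$. The class of $x\in\Z^B$ modulo $A\Z^{B'}$ is determined by
\[ x_I\bmod A_I\Z^{B'}\qquad\text{and}\qquad x_J-A_JA_I^{-1}x_I . \]
The first of these takes $D$ values. Once it is fixed, the second lies in a fixed coset of $\Z^J$, and its entries have absolute value at most $L|B|$. Hence
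\[ |N(\ell,L)|\le D\,(2L|B|+1)^{|J|}. \]
Since $|J|=O(\ell^{d-1})$, Lemma~\ref{szego} gives the claim.

Finally let $N$ be small, with associated prime $\mathfrak q$. A power of $\mathfrak q$ kills $N$. Suppose first that $\mathfrak q$ contains a prime number. Then $R/\mathfrak q$ is an algebra of dimension $k\le d-1$ over a finite field. By Noether normalization, $N$ is a finite module over $(\Z/a\Z)[z_1,\dots,z_k]$ for some integer $a\ge1$ and some $z_i\in R$. Fix generators of this module, and express the action of each $t_i^{\pm1}$ on them by a matrix of polynomials. Every element of $N(\ell,L)$ is then a combination of the generators whose coefficients are polynomials of degree $O(\ell)$. There are $\exp O(\ell^k)$ such combinations.

If instead $\mathfrak q\cap\Z=0$, then $N$ embeds in $N\otimes\Q$, which is finite over $\Q[z_1,\dots,z_k]$ with $k\le d-2$. We argue in the same way. The polynomials now have rational coefficients of size $e^{O(\ell)}$ with a common denominator $e^{O(\ell)}$, so there are $\exp O(\ell^{k+1})$ combinations.
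\end{proof}

\section{Random sums}

We now prove a converse to Statement~\ref{count}, valid for arbitrary sets of exponents. Fix $\sigma>0$ and put $\rho(K)=\sum_{x\in K}e^{-\pi|x|^2/\sigma^2}$. The next lemma and its proof are from \cite{RSD}.

\begin{Lemma}[Regev and Stephens-Davidowitz]\label{rsd}
For subgroups $K_1,K_2$ of $\Z^k$ we have
\[ \rho(K_1)\rho(K_2)\le\rho(K_1\cap K_2)\,\rho(K_1+K_2). \]
\end{Lemma}

\begin{proof}
Let $K=K_1\cap K_2$. Let $v(z)$ be the vector indexed by the cosets $a\in K/2K$, with entries $\sum_{x\in a+z}e^{-\pi|x|^2/(2\sigma^2)}$. The parallelogram law gives
\[ \rho(K+x)\rho(K+y)=\langle v(x+y),v(x-y)\rangle . \]
In particular $|v(z)|^2=\rho(K+z)\rho(K)$, and so
\[ \rho(K+x)\rho(K+y)\le\tfrac12\rho(K)\bigl(\rho(K+x+y)+\rho(K+x-y)\bigr). \]
Now sum over $x\in K_1/K$ and $y\in K_2/K$.
\end{proof}

\begin{St}[Gaussian sums modulo $f$]\label{gauss}
Let $f\in R$ be nonzero, and let $\xi_y$ be independent integers with $\PP(\xi_y=k)=\rho(\{k\})/\rho(\Z)$. For every finite $V\subset\Z^d$ and every $x\in R$,
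\[ \PP\Bigl(\sum_{y\in V}\xi_yt^y\in x+fR\Bigr)\le\exp\Bigl(-\bigl(\mm(f)-\norm f_2^2/\sigma^2\bigr)|V|\Bigr). \]
\end{St}

\begin{proof}
By Poisson summation, a coset of a lattice has no more Gaussian mass than the lattice. So we may take $x=0$. The probability is then $e^{-I(V)}$, where
\[ I(V)=|V|\log\rho(\Z)-\log\rho(\Z^V\cap fR). \]

First let $V=B$, with $B$, $B'$ and $A$ as in the previous section. Let $u$ be uniform on $[-\frac12,\frac12]^{B'}$, so that $\E|Au|^2=\norm f_2^2|B'|/12$. By Jensen's inequality,
\[ e^{-\pi|Aq|^2/\sigma^2}\le e^{\norm f_2^2|B'|/\sigma^2}\,\E\,e^{-\pi|A(q+u)|^2/\sigma^2}. \]
The sum of the expectations over $q\in\Z^{B'}$ is a Gaussian integral, equal to $\sigma^{|B'|}(\det A^{\mathsf T}A)^{-1/2}$. As $\rho(\Z)\ge\max(1,\sigma)$, Lemma~\ref{szego} gives
\begin{equation}\label{box}
I(B)\ge\bigl(\mm(f)-\norm f_2^2/\sigma^2\bigr)|B'| .
\end{equation}

The function $I$ is translation invariant, and it is submodular by Lemma~\ref{rsd}. Let $W_k$ be the set of points of $\{-k,\dots,k\}^d$ that precede $0$ lexicographically. The numbers $a_k=I(W_k\cup\{0\})-I(W_k)$ are non-increasing. Adding the points of a set in lexicographic order, we find
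\[ I(V)\ge|V|\inf_ka_k,\qquad I(B_\ell)\le a_k\ell^d+O_{k,\sigma}(\ell^{d-1}). \]
The second inequality and \eqref{box} show that $a_k\ge\mm(f)-\norm f_2^2/\sigma^2$ for every $k$. The first then proves the statement.
\end{proof}

Given a probability measure $\nu$ on $M$, let $Y_y$ be independent with law $\nu$, and write
\[ Y(V)=\sum_{y\in V}t^yY_y . \]

\begin{Th}[Short elements with spread-out sums]\label{noise}
For every $\eta>0$ there is a constant $K_\eta$ with the following property. If $0<\delta<1$ and $n$ is large in terms of $\eta$ and $\delta$, then there is a symmetric probability measure $\nu$ on $M$ such that
\begin{enumerate}
\item[(a)] every element of $\supp\nu$ has word length at most $C\delta n$;
\item[(b)] $\log|\supp\nu|\le K_\eta\Lambda(n)$;
\item[(c)] $\max_x\PP(Y(V)=x)\le\exp\bigl(-(h-\eta)\Lambda(n)|V|\bigr)$ for every finite $V\subset\Z^d$.
\end{enumerate}
\end{Th}

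\begin{proof}
If $r>0$, take $b_1,\dots,b_r\in M$ independent over $R$. Let $\nu$ be the law of $\sum\xi_ib_i$, where the $\xi_i$ are independent and uniform on the integers in $[-\delta n,\delta n]$. All three claims are immediate.

Let $r=0$. For each elementary divisor $f_i$ choose $b_i\in M$ that generates the corresponding summand of the localization of $M$. Multiplying $b_i$ by powers of the other irreducible factors of $\Delta$, we may assume that it vanishes in their localizations. Then a relation $\sum x_ib_i=0$ with $x_i\in R$ implies that $f_i\mid x_i$ for all $i$.

Let $\nu$ be the law of $\sum\xi_ib_i$, where the $\xi_i$ are independent Gaussian integers as in Statement~\ref{gauss}. For $\sigma$ large in terms of $\eta$, that statement gives (c) with $\eta/2$ in place of $\eta$. Now condition each $\xi_i$ on $|\xi_i|\le L$, with $L$ large in terms of $\eta$. This increases the probabilities in (c) by a factor of at most $e^{\eta|V|/2}$. The resulting measure depends only on $\eta$, so (a) and (b) hold.
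\end{proof}

\vskip 1cm
\centerline{\large\bf Part II: groups}

\section{The abelian case}

We shall meet functions that are only approximately supported on a small set. The following lemma repairs this.

\begin{Lemma}[Truncation]\label{trunc}
Let $f\ge0$ be a function in $L^p$ of a measure space, let $\Sigma$ have measure at most $v$, and let $v,\eta>0$. There is a $\theta\ge0$ such that $f'=(f-\theta)_+$ is nonzero on a set of measure at most $(1+\eta)v$, and
\[ \norm{f-f'}_p^p\le(1+1/\eta)\norm{f1_{\Sigma^c}}_p^p . \]
\end{Lemma}

\begin{proof}
Define $\theta$ by $\eta v\theta^p=\norm{f1_{\Sigma^c}}_p^p$. Outside $\Sigma$, the set where $f>\theta$ has measure at most $\eta v$. Also $\norm{\min(f,\theta)}_p^p\le v\theta^p+\norm{f1_{\Sigma^c}}_p^p$.
\end{proof}

Truncation does not increase energy. Let $F_p^0$ denote the F\o lner function of $\Z^d$ with respect to the image of $\mu$. The following comparison is standard.

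\begin{St}[The lattice]\label{lattice}
We have $F^0_p(n)\ge(\kappa_p-o(1))n^d$.
\end{St}

\begin{proof}
Let $f\ge0$ be a function on $\Z^d$ with $\norm f_p=1$, energy at most $n^{-p}$, and support of size $v$. Extend it to a function $u_0$ on $\R^d$ that is constant on unit cubes. Since the $\bar s$ generate $\Z^d$,
\[ \norm{u_0(\cdot+z)-u_0}_p\le C(1+|z|)/n\qquad(z\in\R^d). \]
Let $u$ be the convolution of $u_0$ with a smooth compactly supported probability density, dilated to scale $\sqrt n$. Then $\norm{u-u_0}_p=O(n^{-1/2})$. The second derivatives of the density have integral zero, so $\norm{\nabla^2u}_p=O(n^{-3/2})$. By Taylor's formula,
\[ \norm{\bar s\cdot\nabla u}_p\le\norm{f(\cdot+\bar s)-f}_p+O(n^{-3/2}). \]
Apply Lemma~\ref{trunc} to $u$ with $\Sigma=\supp u_0$ and a fixed $\eta$. The result has norm $1-o(1)$, and it satisfies \eqref{kappa} after rescaling by a factor $(1-o(1))n$. Hence $(1+\eta)v\ge(\kappa_p-o(1))n^d$, and $\eta$ is arbitrary.
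\end{proof}

\section{Construction of F\o lner functions}

\begin{proof}[Proof of the upper bound in Theorem~\ref{folner}]
Fix $\eta>0$. Take a nearly optimal function in the definition of $\kappa_p$, dilate it slightly, truncate it at a small height and mollify it. This gives a smooth $u\ge0$ for which \eqref{kappa} is strict, supported in a finite union $\Omega$ of cubes of a grid, with $\operatorname{vol}\Omega\le\kappa_p+\eta$. Let $V=\Z^d\cap n\Omega$ and $L=\lfloor n\log n\rfloor$.

We work in the group $\widehat G=\widehat M\rtimes Q$ of Statement~\ref{magnus}, in which $s=(e_s,\pi(s))$. Let $w(k)$ be the multiple of $(L-|k|)_+$ with $\ell^p$ norm one, so that $\norm{w(\cdot+1)-w}_p\le C/L$. Define $\psi\ge0$ on $\widehat M$ by letting $\psi^p$ be the law of
\[ \sum_{q\in V\times Q_0}\ \sum_{s\in S}\xi_{q,s}\,qe_s, \]
where the $\xi_{q,s}$ are independent with law $w^p$. Thus $\psi(x)$ is the $\ell^p$ norm of $\prod w(\xi_{q,s})$ over the representations of $x$. The triangle inequality gives
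\[ \norm{\psi(\cdot+qe_s)-\psi}_p\le C/L\qquad(q\in V\times Q_0,\ s\in S). \]

Put $\Phi(x,q)=u(\bar q/n)\psi(x)$. For $g=(x,q)$ we have
\begin{align*}
\Phi(gs)-\Phi(g)={}&\bigl(u((\bar q+\bar s)/n)-u(\bar q/n)\bigr)\psi(x+qe_s)\\
&+u(\bar q/n)\bigl(\psi(x+qe_s)-\psi(x)\bigr).
\end{align*}
The second term has norm $o(1/n)\norm\Phi_p$. The first is evaluated by Riemann sums. Since \eqref{kappa} is strict, $\en_p(\Phi)\le n^{-p}\norm\Phi_p^p$ for large $n$. Both sides are additive over the left cosets of $G$ in $\widehat G$, so the same inequality holds for a nonzero restriction of $\Phi$ to one coset. We translate this coset to $G$.

Within one coset, the points $(x,q)$ with a given $q$ have $x$ in a single coset of $M$. With $D=\supp\psi$, Statement~\ref{cyclic} therefore gives
\[ F_p(n)\le|Q_0||V|\cdot|M\cap(D-D)|\le|Q_0||V|\cdot|\Psi(D-D)| . \]
Cover $V$ by a bounded number $k$ of translates of $B_\ell$, with $k\ell^d=(\operatorname{vol}\Omega+o(1))n^d$. The projection of $\Psi(D-D)$ to a summand $N$ lies in a sum of $k$ sets of the form $t^yN(\ell,2L)$. By Statement~\ref{count},
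\[ \log|\Psi(D-D)|\le(h+o(1))\,\Lambda(n)\,k\ell^d . \]
Now let $\eta\to0$.
\end{proof}

\section{The entropy cost of a translation}

All random variables in this section take finitely many values, and $H$ denotes Shannon entropy.

\begin{Def}[Cost]
For independent random elements $X$ of $G$ and $Z$ of $M$ we put
\[ c(X,Z)=H(XZ)-H(X)=I(Z;XZ)\ge0 . \]
\end{Def}

\begin{St}[Basic properties of the cost]\label{cost}
Let $X$ have law $P$.
\begin{enumerate}
\item[(a)] If $X,Z_1,Z_2$ are independent, then $c(X,Z_1+Z_2)\le c(X,Z_1)+c(X,Z_2)$.
\item[(b)] We have $H(X)\ge H(Z)-c(X,Z)$, and $c(Xw,Z)=c(X,wZw^{-1})$ for $w\in G$.
\item[(c)] If the law of $Xa$ is within total variation distance $\eps$ of $P$ for every value $a$ of $Z$, then $c(X,Z)\le2\sqrt\eps+\eps\log|\supp Z|$.
\item[(d)] Let $P_Z$ be the law of $XZ$, and for $g\in\supp P$ put
\[ \gamma(g)=\log P(g)-\E\log P_Z(gZ). \]
If $X'$ is independent of $Z$ and has law at most $KP$ pointwise, then
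\[ c(X',Z)\le\E\gamma(X')+\log K . \]
Moreover $\E\gamma(X)_+\le c(X,Z)+1$.
\end{enumerate}
\end{St}

\begin{proof}
Part (a) is the inequality of Kaimanovich and Vershik \cite{KV}. As $M$ is abelian, data processing gives
\[ H(XZ_1Z_2)-H(XZ_1)=I(Z_2;XZ_2Z_1)\le I(Z_2;XZ_2). \]
Part (b) follows from $H(XZ)\ge H(Z)$ and $XwZ=X(wZw^{-1})w$.

For (c), use a maximal coupling for each value of $Z$. We get $X^*$ of law $P$, independent of $Z$, such that the indicator $D$ of $XZ\ne X^*$ has mean at most $\eps$. Then
\[ I(Z;XZ)\le I(Z;X^*)+H(D)+I(Z;XZ\mid X^*,D)\le2\sqrt\eps+\eps\log|\supp Z| . \]

For (d), Gibbs' inequality gives $H(X'Z)\le-\E\log P_Z(X'Z)$, and the hypothesis gives $H(X')\ge-\E\log P(X')-\log K$. This proves the first claim. Suppose that $\alpha=\PP(\gamma(X)<0)$ is positive, and apply the first claim to $X$ conditioned on this event. Since costs are nonnegative, the negative part of $\gamma(X)$ has mean at most $\alpha\log(1/\alpha)\le1$. Finally $\E\gamma(X)=c(X,Z)$.
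\end{proof}

\section{Lower bounds for F\o lner functions}

The projection of a F\o lner set to $\Z^d$ may be much larger than the region that a typical point of the set can reach, as the union of two distant F\o lner sets shows. The next lemma finds many positions that are reachable from a common set of positive measure.

\begin{Lemma}[Many reachable positions]\label{reach}
For every $\eta>0$ there is a $\beta>0$ such that the following holds for $0<\delta<\beta$, with
\[ k=\bigl\lfloor\kappa_p(1+\eta)^{-2d-3}\delta^{-d}\bigr\rfloor \]
and some $c_0=c_0(\eta,\delta)>0$. Let $j\ge1$ be a multiple of $|Q_0|$. Let $P=\varphi^p$, with $\varphi\ge0$, be a finitely supported probability measure on $G$ such that
\begin{equation}\label{coarse}
\sum_s\mu(s)\norm{\varphi(\cdot\,s^j)-\varphi}_p^p\le\delta^p,
\end{equation}
and let $\mathcal G\subset\supp P$ satisfy $P(\mathcal G)\ge1-\beta$. Then there are a set $A$ with $P(A)\ge c_0$ and elements $w_1,\dots,w_k\in G$ such that the $\pi(w_l)$ are distinct points of $j\Z^d$, and
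\[ gw_l\in\mathcal G,\qquad P(gw_l)\ge c_0P(g)\qquad(g\in A,\ 1\le l\le k). \]
\end{Lemma}

\begin{proof}
Take $\beta$ small, so that in particular $k\ge1$. Let $\eps>0$ be small in terms of $\eta$ and $\delta$. Make $\supp P$ into a graph by joining $g$ and $gs^j$ whenever
\[ \eps\le\varphi(gs^j)/\varphi(g)\le1/\eps . \]
Let $\Sigma_i(g)$ be the set of all $\bar g'$ with $g'\in\mathcal G$ at distance at most $i$ from $g$ in this graph. It lies in $\bar g+j\Z^d$ and increases with $i$. Put $i_0=2\lceil k/\eps\rceil$. We claim that
\begin{equation}\label{claim}
P\{g:|\Sigma_{i_0}(g)|\ge k\}>\eps .
\end{equation}
This implies the lemma by the pigeonhole principle. Indeed, there are at most $(|S|+1)^{i_0}$ products of at most $i_0$ elements $s^j$, and along a path of length at most $i_0$ the value of $P$ is multiplied by at least $\eps^{pi_0}$.

Suppose that \eqref{claim} fails. If $|\Sigma_{i_0}(g)|<k$, then $\Sigma_{i+2}(g)\ne\Sigma_i(g)$ for at most $k$ even values $i<i_0$. So we can fix an even $i<i_0$ and a set $U$ with $P(U)\le2\eps$ such that
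\[ \Sigma_i(g)=\Sigma_{i+2}(g),\qquad|\Sigma_i(g)|<k\qquad(g\in\supp P\setminus U). \]
Define the \emph{type} of $g$ to be the pair consisting of $\Sigma_{i+1}(g)$ and the class of $\bar g$ modulo $j$. If $g'$ is adjacent to $g$, then $\Sigma_i(g)\subset\Sigma_{i+1}(g')\subset\Sigma_{i+2}(g)$. Thus adjacent points of different types both lie in $U$.

For each type $\tau=(\Sigma,x_\tau+j\Z^d)$ with $|\Sigma|<k$, let $\varphi_\tau$ be the restriction of $\varphi$ to the points of that type. If $g$ and $g'=gs^j$ are not adjacent, then one of $\varphi(g),\varphi(g')$ is at most $\eps$ times the other, so
\[ \varphi(g)^p+\varphi(g')^p\le(1+\eps)(1-\eps)^{-p}|\varphi(g)-\varphi(g')|^p . \]
Together with \eqref{coarse}, this gives
\begin{equation}\label{pieces}
\sum_\tau\sum_s\mu(s)\norm{\varphi_\tau(\cdot\,s^j)-\varphi_\tau}_p^p\le\frac{1+\eps}{(1-\eps)^p}\,\delta^p+4\eps\le(1+\eta)^p\delta^p .
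\end{equation}

For $x\in\Z^d$, let $f_\tau(x)$ be the $\ell^p$ norm of $\varphi_\tau$ on $\{g:\bar g=x_\tau+jx\}$. By the triangle inequality, the sum of the energies of the $f_\tau$ is at most the left side of \eqref{pieces}. Also $\sum_\tau\norm{f_\tau}_p^p\ge1-2\eps$.

If $g\in\mathcal G$, then $\bar g\in\Sigma_{i+1}(g)$. Hence each $f_\tau^p$ is concentrated on fewer than $k$ points, apart from a mass whose sum over $\tau$ is at most $\beta$. By Lemma~\ref{trunc} there are truncations $f'_\tau$, each supported on at most $(1+\eta)k$ points, with
\[ \Bigl(\sum_\tau\norm{f'_\tau}_p^p\Bigr)^{1/p}\ge(1-2\eps)^{1/p}-\bigl((1+1/\eta)\beta\bigr)^{1/p}\ge\frac1{1+\eta}. \]
So some nonzero $f'_\tau$ has energy at most $(1+\eta)^{2p}\delta^p\norm{f'_\tau}_p^p$. Since $\delta<\beta$ is small, Statement~\ref{lattice} gives
\[ (1+\eta)k\ge\kappa_p(1+\eta)^{-2d-1}\delta^{-d}. \]
This contradicts the choice of $k$.
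\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{folner}]
We may assume $h>0$. Fix $0<\eta<h$, then a small $\delta>0$, and let $n$ be large. Write $\Lambda=\Lambda(n)$, and take $\nu$ from Theorem~\ref{noise}. Let $j$ be the largest multiple of $|Q_0|$ not exceeding $\delta n$.

Let $\varphi\ge0$ be finitely supported, with $\norm\varphi_p=1$ and $\en_p(\varphi)\le n^{-p}$. Let $X$ have law $P=\varphi^p$. The triangle inequality gives \eqref{coarse}. By H\"older's inequality, an element $a$ of word length $|a|$ satisfies
\[ \norm{P(\cdot\,a)-P}_1\le2p\norm{\varphi(\cdot\,a)-\varphi}_p\le C|a|/n . \]
For $y\in B_j$ and $a\in\supp\nu$, the element $t^ya$ of $M$ has word length at most $C\delta n$. Put $Z=Y(B_j)$. By Statement~\ref{cost}(a) and (c),
\[ c(X,Z)\le C_\eta\sqrt\delta\,\Lambda j^d . \]

Let $\gamma$ be as in Statement~\ref{cost}(d), and put
\[ \mathcal G=\{g\in\supp P:\gamma(g)\le\delta^{1/4}\Lambda j^d\}. \]
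By Markov's inequality, $P(\mathcal G)\ge1-2C_\eta\delta^{1/4}$. If $\delta$ is small in terms of $\eta$, Lemma~\ref{reach} applies and provides $A$ and $w_1,\dots,w_k$.

Let $X'$ be $X$ conditioned to lie in $A$. Then $X'w_l$ takes its values in $\mathcal G$, and its law is at most $c_0^{-2}P$. By Statement~\ref{cost}(b) and (d),
\[ c\bigl(X',Y(B_j+\bar w_l)\bigr)=c(X'w_l,Z)\le\delta^{1/4}\Lambda j^d+O_{\eta,\delta}(1). \]
The cubes $B_j+\bar w_l$ are disjoint. Let $V$ be their union. Theorem~\ref{noise}(c) gives $H(Y(V))\ge(h-\eta)\Lambda kj^d$. By Statement~\ref{cost}(a) and (b),
\begin{align*}
\log|\supp\varphi|\ge H(X')&\ge H(Y(V))-c(X',Y(V))\\
&\ge(h-\eta-\delta^{1/4})\Lambda kj^d-O_{\eta,\delta}(1).
\end{align*}
Divide by $\Lambda n^d$, and let $n\to\infty$, then $\delta\to0$, then $\eta\to0$. The right side tends to $h\kappa_p$.
\end{proof}

\section{Return probabilities}

The usual passage from $F_2$ to an upper bound on $\mu^{*T}(e)$, through a Nash inequality, loses a constant in the exponent. We therefore decompose the walk according to the characters of $M$. This turns it into a family of random Schr\"odinger operators, a known device (see for instance \cite{KotV}), and we estimate the bottom of their spectrum. In this section $p=2$.

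Let $M^\vee$ be the dual group of $M$, with its Haar probability measure. For $\chi\in M^\vee$, consider the functions $\psi$ on $G$ with $\psi(ag)=\chi(a)\psi(g)$ for all $a\in M$. Both $|\psi(g)|$ and $|\psi(gs)-\psi(g)|$ depend only on $\pi(g)$, so we define the norm and the energy of $\psi$ by summing over $Q$. Call the resulting Hilbert space $\mathcal H_\chi$. Right translations are unitary on it. Let $\lambda_N(\chi)$ be the least energy of a unit vector of $\mathcal H_\chi$ supported on $\{g:|\bar g|\le N\}$.

\begin{St}[Low energy is rare]\label{tail}
As $n\to\infty$, uniformly for $N\le n^{d+4}$, the set of $\chi$ with $\lambda_N(\chi)\le n^{-2}$ has measure at most
\[ \exp\bigl(-(h\kappa_2-o(1))\Lambda(n)n^d\bigr). \]
\end{St}

\begin{proof}
We may assume $h>0$. Fix $0<\eta<h$ and then a small $\delta$, and take $\nu$ from Theorem~\ref{noise}. Tile $\Z^d$ by cubes of side $j=\lfloor\delta n\rfloor$, and let $B(x)$ be the cube containing $x$. Put
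\[ \nu_y(\chi)=\sum_a\nu(a)\chi(t^ya), \]
which is real. Call a site $y$ \emph{quiet} for $\chi$ if $\nu_y(\chi)\ge1-\delta$. Call a cube quiet if all but at most $\sqrt\delta\,j^d$ of its sites are quiet.

Suppose that $\lambda_N(\chi)\le n^{-2}$, and let $\psi$ be a unit vector that witnesses this. Let $f(x)$ be the norm of $\psi$ on $\{x\}\times Q_0$. Then $\norm f_2=1$, and $f$ has energy at most $n^{-2}$.

For $b\in M$ we have $\psi(gb)=\chi(\pi(g)b)\psi(g)$, and so
\[ \sum_{q\in Q}|\psi(q)|^2\,|\chi(qb)-1|^2=\norm{\psi(\cdot\,b)-\psi}^2\le C|b|^2/n^2 . \]
Apply this to $b=q_0t^za$, where $q_0\in Q_0$, $z\in\{-j,\dots,j\}^d$ and $a\in\supp\nu$. These elements have word length at most $C\delta n$. Summing over $q_0$ and $z$, and averaging over $a$, we get
\[ \sum_xf(x)^2\sum_{y\in B(x)}(1-\nu_y(\chi))\le C\delta^2j^d . \]
Hence the mass of $f^2$ outside the quiet cubes is at most $C\sqrt\delta$.

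Apply Lemma~\ref{trunc}, with $\Sigma$ the union of the quiet cubes that meet $\supp f$. For small $\delta$ the truncation has norm at least $1/(1+\eta)$. Statement~\ref{lattice} now shows that, for large $n$, the set $\Sigma$ contains at least
\[ k=\bigl\lfloor\kappa_2(1+\eta)^{-d-2}\delta^{-d}\bigr\rfloor \]
cubes.

Thus $\chi$ has a set $V$ of quiet sites that arises from $k$ cubes meeting the ball of radius $N$ by deleting at most $\sqrt\delta\,kj^d$ sites. The number of such sets $V$ is at most $n^{O(k)}\exp(2\delta^{1/4}kj^d)$. For a given $V$, the measure of the characters for which all its sites are quiet is at most
\begin{align*}
(1-\delta)^{-2|V|}\int\prod_{y\in V}\nu_y(\chi)^2\,d\chi
&=(1-\delta)^{-2|V|}\sum_x\PP(Y(V)=x)^2\\
&\le(1-\delta)^{-2|V|}e^{-(h-\eta)\Lambda(n)|V|},
\end{align*}
by Parseval's identity and Theorem~\ref{noise}(c). Sum over $V$, and let $n\to\infty$, then $\delta\to0$, then $\eta\to0$.
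\end{proof}

\begin{proof}[Proof of Theorem~\ref{return}]
Put
\[ \Lambda_T=\Lambda(T^{1/(d+2)}),\qquad n_T=(T/\Lambda_T)^{1/(d+2)},\qquad a_T=T/n_T^2=\Lambda_Tn_T^d . \]
For fixed $x>0$ we have $\Lambda(xn_T)\sim\Lambda_T$. Differentiation shows that
\[ c=\inf_{x>0}\Bigl(\frac1{2x^2}+h\kappa_2x^d\Bigr), \]
and we must prove that $-\log\mu^{*T}(e)=(c+o(1))a_T$. Let $\mathsf P\varphi(g)=\sum_s\mu(s)\varphi(gs)$. Both on $\ell^2(G)$ and on $\mathcal H_\chi$, this is a self-adjoint contraction with $\langle(I-\mathsf P)\varphi,\varphi\rangle=\en_2(\varphi)/2$.

We first bound $\mu^{*T}(e)$ from below. Let $\varphi\ge0$ be a unit vector attaining $F_2(n)$, where $n=xn_T$. As $T$ is even, $\mu^{*T}$ is largest at $e$. Jensen's inequality gives
\[ \Bigl(1-\frac1{2n^2}\Bigr)^T\le\langle\mathsf P^T\varphi,\varphi\rangle\le\mu^{*T}(e)\norm\varphi_1^2\le\mu^{*T}(e)F_2(n). \]
By Theorem~\ref{folner} and optimization over $x$, we get $-\log\mu^{*T}(e)\le(c+o(1))a_T$.

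For the other direction, let $\omega$ be the spectral measure of $\mathsf P$ on $\ell^2(G)$ at the point mass at $e$. Since $\int z^{T-1}\,d\omega=\mu^{*(T-1)}(e)\ge0$,
\[ \mu^{*T}(e)\le\int|z|^{T-1}\,d\omega\le2\int_{z>0}z^{T-1}\,d\omega\le2\int\Bigl(\frac{1+z}2\Bigr)^{2T-2}d\omega . \]
Let $\psi_\chi\in\mathcal H_\chi$ equal $\chi$ on $M$ and $0$ elsewhere. For every $i\ge0$ we have $\langle\mathsf P^i\psi_\chi,\psi_\chi\rangle=\sum_{a\in M}\mu^{*i}(a)\chi(a)$, and the integral of this over $\chi$ is $\mu^{*i}(e)$. Therefore
\[ \mu^{*T}(e)\le2\int\Bigl\langle\Bigl(\frac{I+\mathsf P}2\Bigr)^{2T-2}\psi_\chi,\psi_\chi\Bigr\rangle\,d\chi . \]
A walk of $2T$ steps stays in $\{|\bar g|\le N\}$, where $N=CT$. So we may replace $(I+\mathsf P)/2$ by its compression to this set, whose spectrum lies in $[0,1-\lambda_N(\chi)/4]$. This gives
\[ \mu^{*T}(e)\le2\int e^{-(T-1)\lambda_N(\chi)/2}\,d\chi . \]

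Fix $0<x_0<\dots<x_J$. By Statement~\ref{tail}, the characters with
\[ (x_{i+1}n_T)^{-2}<\lambda_N(\chi)\le(x_in_T)^{-2} \]
contribute at most
\[ \exp\Bigl(-\Bigl(\frac1{2x_{i+1}^2}+h\kappa_2x_i^d-o(1)\Bigr)a_T\Bigr). \]
The two remaining ranges contribute at most $\exp(-(1/(2x_0^2)-o(1))a_T)$ and $\exp(-(h\kappa_2x_J^d-o(1))a_T)$. Taking $x_0$ small, $x_J$ large and the partition fine, we obtain $-\log\mu^{*T}(e)\ge(c-o(1))a_T$.
\end{proof}

\end{document}
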